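\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\MM}{\mathcal M}
\newcommand{\Hol}{\operatorname{Hol}}

\title[The largest convex hole in a random point set]{The size of the largest convex hole in a random point set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choose $n$ independent uniform points from a convex body in $\RR^d$. We show that the largest convex hole they span has $(\binom d2+o(1))\log n/\log\log n$ vertices, and that this number is concentrated on two consecutive integers that do not depend on the body. In the plane we determine its distribution: the probability that there is no convex hole with $k$ vertices is $\exp\bigl(-n^2(8\pi^2)^k/(16\pi^2(2k)!)\bigr)+o(1)$.
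\end{abstract}

\maketitle

\section{Introduction}

A \emph{convex hole} of size $k$, or \emph{$k$-hole}, of a finite set $P\subset\RR^d$ is a set of $k$ points of $P$ in convex position whose convex hull contains no other point of $P$. We identify a hole with its convex hull, and write $\Hol(P)$ for the size of the largest hole of $P$.

Erd\H{o}s \cite{erdos} asked whether large planar sets in general position must have large holes. They always have $6$-holes, by theorems of Gerken \cite{gerken} and Nicol\'as \cite{nicolas}, but Horton \cite{horton} showed that they need not have $7$-holes.

Random sets behave differently. Let $R_n$ be a set of $n$ independent uniform points in a convex body $R$. Balogh, Gonz\'alez-Aguilar and Salazar \cite{bgs} proved that in the plane $\Hol(R_n)=\Theta(\log n/\log\log n)$, both in expectation and with high probability (w.h.p.). For a square they placed the implied constant between $1/2$ and $160$, and suggested that $1/2$ might be the truth. We know of no later improvement of these bounds.

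There has been progress on two neighbouring questions. Extending work of B\'ar\'any and F\"uredi \cite{bf}, Balko, Scheucher and Valtr \cite{bsv1,bsv2} proved that for fixed $k>d$ the expected number of $k$-holes is $\Theta(n^d)$. The largest \emph{volume} of an empty convex set was studied by Arizmendi and Salazar \cite{as}, and Peres and Yang \cite{py} recently showed that it is $(d+o(1))\log n/n$ times the volume of $R$.

Our first result shows that the planar constant is $1$, rather than $1/2$. It holds in every dimension, and it shows that the shape of $R$ can affect the size of the largest hole by at most one.

\begin{theorem}\label{thm:all}
For each $d\ge2$ there are integers
\[
k_0=k_0(d,n)=\binom d2\,\frac{\log n}{\log\log n-\log\log\log n+O(1)}
\]
such that, for every convex body $R\subset\RR^d$, w.h.p.
\[
\Hol(R_n)\in\{k_0,k_0+1\}.
\]
Moreover, $k_0-o(1)\le\EE(\Hol(R_n))\le k_0+1+o(1)$.
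\end{theorem}

In the plane we find both the two values and their probabilities. Put
\[
\lambda_k=\lambda_k(n):=\frac{n^2}{16\pi^2}\cdot\frac{(8\pi^2)^k}{(2k)!}.
\]

\begin{theorem}\label{thm:plane}
Let $R$ be a convex body in the plane. Then
\[
\lim_{n\to\infty}\ \sup_{k\ge3}\ \bigl|\PP(\Hol(R_n)<k)-e^{-\lambda_k}\bigr|=0.
\]
In particular, if $\kappa$ is defined by $\kappa\log\bigl(\kappa/(\sqrt2\,\pi e)\bigr)=\log n$, then for every fixed $\varepsilon>0$, w.h.p.
\[
\lfloor\kappa-1/4-\varepsilon\rfloor\le\Hol(R_n)\le\lfloor\kappa-1/4+\varepsilon\rfloor.
\]
\end{theorem}

The lower bound of \cite{bgs} looks for a hole in about $n$ disjoint strips. However, a thin slab of volume about $1/n$ has roughly $n^d$ essentially different positions, and these are almost independent. The same phenomenon produces the factor $d$ in \cite{py}. For Theorem~\ref{thm:all} we carry out this count within a constant factor. This reduces the problem to the probability $p_k$ that one small window contains a $k$-hole, and a point-deletion argument shows that $p_{k+1}=o(p_k)$.

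For Theorem~\ref{thm:plane} we need the expected number of $k$-holes within a factor $1+o(1)$, as $k\to\infty$. We describe a polygon by its edge vectors, as Valtr \cite{valtr} did, and factor out the area-preserving linear maps using Petty's position of minimal perimeter \cite{petty}. What remains is a Laplace integral of the general type studied by Bolthausen \cite{bolt}, and the Blaschke--Santal\'o inequality shows that only nearly circular polygons contribute to it. The idea of expanding a many-sided polygon in Fourier modes around a circle comes from the asymptotic analyses of Hilhorst \cite{hil} and of Hilhorst, Calka and Schehr \cite{hcs}, where $(8\pi^2)^k/(2k)!$ appears for Voronoi cells and for Sylvester's problem in a disk. We use none of their results. The proof ends with a size-bias coupling, a standard tool of Poisson approximation \cite{bhj}.

Throughout, $|U|$ is the volume of $U$, logarithms are natural, and $n$ is sufficiently large. The letters $c,C$ denote positive constants that may change from line to line; they depend only on $d$ and on constants fixed earlier. We often use that a subset of the vertices of a hole is a hole, and that if $U$ is convex then a hole of $P\cap U$ is a hole of $P$.

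\section{Covering convex sets with parallelotopes}

In this section we prepare the union bounds used in both proofs. The following statement takes the place of the lattice quadrilaterals of \cite{bgs}. A related count, for inner approximations and with extra logarithmic factors, appears in \cite{py}. We cannot afford such factors.

\begin{proposition}\label{pro:cover}
There is a constant $C_1\ge2$ with the following property. Let $K\subset\RR^d$ be a convex body and $0<u\le|K|$. Then there is a family of at most $C(|K|/u)^d$ parallelotopes of volume $C_1u$ such that every convex $U\subseteq K$ with $|U|\le u$ lies in one of them. For the sets $U$ that contain a prescribed point, $C(|K|/u)^{d-1}$ parallelotopes suffice.
\end{proposition}

\begin{proof}
By John's theorem we may assume that $|K|=1$ and that $K$ has diameter at most $C$. Enlarging $U$ inside $K$, we may assume $|U|=u$. By John's theorem again, $U-U$ lies in the image of the unit ball under a matrix $T$ with bounded entries and $|\det T|=\Theta(u)$. Multiplying $T$ on the right by an orthogonal matrix, we make it lower triangular with positive diagonal. Multiplying its columns by factors in $[1,2)$, we make its diagonal entries $r_1,\dots,r_d$ powers of $2$.

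By integer row operations we can write $T=A\Gamma N$, where $A=\operatorname{diag}(r_i)$, the matrices $\Gamma$ and $N$ are lower triangular with unit diagonal, $\Gamma$ is integral, and the entries of $N$ lie in $[0,1]$. Then
\[
U-U\subseteq\Pi:=A\Gamma[-d,d]^d,\qquad|\Pi|=\Theta(u).
\]
The entries of $A\Gamma=TN^{-1}$ are bounded. Hence, given $A$, the number of possible $\Gamma$ is at most
\[
C\prod_{i\le d}r_i^{1-i}\le Cu^{1-d}\prod_{i<d}r_i^{d-i}.
\]
There are $O(1)$ choices of $r_d$ given $r_1,\dots,r_{d-1}$. Summing over the powers of two $r_1,\dots,r_{d-1}\le C$, we find at most $Cu^{1-d}$ possible $\Pi$.

If $x\in U$ then $U\subseteq x+\Pi$, which gives the second assertion. For the first, tile $\RR^d$ with translates of $\Pi$. Since $\Pi$ has bounded diameter, at most $C/u$ tiles meet $K$, and if $U$ meets the tile $z+\Pi$ then $U\subseteq z+2\Pi$. Finally, enlarge all the parallelotopes to a common volume $C_1u$.
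\end{proof}

Let $\gamma:=2/(d-1)$. Inside each parallelotope we will use an estimate of B\'ar\'any \cite{barany}. We include a short proof.

\begin{lemma}\label{lem:convex}
The probability that $j\ge1$ independent uniform points of a convex body in $\RR^d$ are in convex position lies between $(cj^{-\gamma})^j$ and $(Cj^{-\gamma})^j$.
\end{lemma}

\begin{proof}
By John's theorem it suffices to treat the unit ball. It has $j$ disjoint caps of volume at least $cj^{-1-\gamma}$, and one point from each cap gives a set in convex position. This proves the lower bound. By Bronshtein's theorem \cite{bron}, the compact convex subsets of the ball have an $\varepsilon$-net of size $\exp(C\varepsilon^{-(d-1)/2})$ in the Hausdorff metric. Points in convex position all lie within $\varepsilon$ of the boundary of a single member of the net, that is, in a set of volume at most $C\varepsilon$. Take $\varepsilon=j^{-\gamma}$.
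\end{proof}

Consequently, for a Poisson process or an independent sample of intensity at most $\rho$, and for a convex set $U$,
\begin{equation}\label{eq:convex}
\EE\,\#\{\text{$j$-subsets in $U$ in convex position}\}\le\bigl(C\rho|U|\,j^{-1-\gamma}\bigr)^j.
\end{equation}

\section{Proof of Theorem~\ref{thm:all}}

Scale $R$ so that $|R|=n$, and let $t:=\binom d2\log n/\log\log n$. Thus $t^{\gamma t}=n^{d+o(1)}$ and $e^t=n^{o(1)}$. In the claims of this section, $k$ is any integer in $[t/2,2t]$. Since $(t/j)^j\le e^t$, for $\rho=1$ and $0\le j\le2t$ the expectation in \eqref{eq:convex} is at most
\begin{equation}\label{eq:convex2}
e^{Ct}\,(|U|/t)^j\,t^{-\gamma j}.
\end{equation}

A \emph{window} is a parallelotope of volume $Mt$, where $M\ge2$ is a constant to be chosen. Let $p_k$ be the probability that a Poisson process of intensity $1$ in a window has a $k$-hole. By affine invariance, it is the same for all windows. Put
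\[
\mu_k:=(n/t)^d\,p_k.
\]
A fixed convex part of the window of volume $k$ contains exactly $k$ points with probability at least $e^{-k}$. So Lemma~\ref{lem:convex} gives
\begin{equation}\label{eq:plow}
p_k\ge e^{-Ct}t^{-\gamma k},\qquad\text{with $C$ independent of $M$.}
\end{equation}

\begin{claim}\label{cl:upper}
For a suitable $M=M(d)$, we have $\PP(\Hol(R_n)\ge k)\le C\mu_k$.
\end{claim}

\begin{proof}
Let $M=C_1M_0$ with $M_0\ge1$, and let $u=2^iM_0t\le n$ with $i\ge0$. A polytope with $k$ vertices and volume in $(u,2u]$ avoids the other $n-k$ points with probability at most $e^{-u/2}$. By Proposition~\ref{pro:cover}, \eqref{eq:convex2} and \eqref{eq:plow}, the expected number of $k$-holes with volume in $(u,2u]$ is at most
\[
C(n/t)^de^{Ct}(2C_1u/t)^{2t}\,t^{-\gamma k}e^{-u/2}\le\mu_k\bigl(C(u/t)^2e^{-u/(2t)}\bigr)^t.
\]
Here $C$ does not depend on $M_0$, so for large $M_0$ the sum over $i$ is at most $\mu_k$.

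Every remaining $k$-hole lies in one of $C(n/t)^d$ fixed windows. Let $W$ be one of them, and let $q=|W\cap R|/n$. The ratio of the $\operatorname{Bin}(n,q)$ and $\operatorname{Poisson}(nq)$ probabilities of a value $j$ is largest at $j=\lfloor nq\rfloor+1$, where it is at most $(1-q)^{-nq-1}\le2$. Hence $R_n\cap W$ has a $k$-hole with probability at most $2p_k$.
\end{proof}

Fix this $M$. By \eqref{eq:convex2} and \eqref{eq:plow},
\begin{equation}\label{eq:mu}
\mu_k=n^d\,t^{-\gamma k}e^{O(t)}.
\end{equation}
For the same reason there is a constant $C_2$ such that, for the Poisson process in a window and $0\le s\le k$,
\begin{equation}\label{eq:compare}
\EE\,\#\{\text{$(k-s)$-subsets in convex position}\}\le e^{C_2t}\,t^{\gamma s}p_k.
\end{equation}

\begin{claim}\label{cl:lower}
$\PP(\Hol(R_n)<k)\le C/\mu_k+Ce^{-t}$.
\end{claim}

\begin{proof}
For this proof, apply an affine map so that $|R|=n-n^{2/3}$ and $R$ contains every cube of side $\ell=cn^{1/d}$ centered at the origin. Let $\eta$ be a Poisson process of intensity $1$ in $R$. With probability $1-O(n^{-1/3})$ we can obtain $R_n$ from $\eta$ by adding at most $2n^{2/3}$ uniform points. These miss any window chosen on the basis of $\eta$ with probability $1-O(tn^{-1/3})$. So it suffices to find a window containing a $k$-hole of $\eta$.

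Let $w=Mt/\ell^{d-1}$ and $m=\lfloor\ell/w\rfloor=\Theta(n/t)$. For a constant $B\ge1$ to be chosen, take $\Theta((m/B)^{d-1})$ lines through the origin with pairwise angles at least $B/m$. For each line, take one of the above cubes with an edge parallel to it, and cut from the cube $m$ non-overlapping slices of thickness $w$ perpendicular to the line. This gives $N=\Theta(B^{1-d}(n/t)^d)$ windows. Two windows whose lines make an angle $\theta>0$ intersect in volume at most
\[
C\ell^{d-2}w^2/\theta\le Ct/(m\theta)\le Ct/B.
\]

Let $A=2C_2+2$ and $y=e^{-At}$. Call two distinct windows \emph{close} if their intersection has volume more than $y$. This forces $\theta\le Ct/(my)$. For a given window $W$ there are at most $C(t/y)^{d-1}$ lines within this angle, and the width of $W$ along each of them is at most $w+C\ell\theta\le Cwt/y$. Thus $W$ is close to at most $C(t/y)^d\le e^{(dA+1)t}$ windows.

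Let $E$ and $E'$ be the events that $W$ and $W'$, respectively, contain a $k$-hole. Suppose first that $W$ and $W'$ are close. Let $r=\lceil bt/\log t\rceil$, where $b$ is a constant. If $E'$ holds, then there are $r$ points in convex position in $W'\setminus W$, or $k-r$ such points in $W'\cap W$. The first of these events is independent of $E$. By \eqref{eq:convex2} and \eqref{eq:plow}, for large $B$,
\[
\PP(E\cap E')\le p_k\bigl(e^{(C-\gamma b)t}+e^{(C+2\gamma b)t}(C/B)^{t/3}\bigr),
\]
with $C$ independent of $b$ and $B$. Choosing first $b$ and then $B$ large, we make this at most $p_ke^{-(dA+1)t}$.

Now suppose that $W\ne W'$ are not close. Given $\eta\cap W\cap W'$, the events $E$ and $E'$ are independent. If this set is empty, each has conditional probability at most $e^yp_k$. If it has $s\ge1$ points, each has conditional probability at most $e^{C_2t}t^{\gamma s}p_k$, by \eqref{eq:compare} (for $s\ge k$ this bound is at least $1$). Therefore
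\[
\PP(E\cap E')\le p_k^2\Bigl(e^{2y}+e^{2C_2t}\sum_{s\ge1}\frac{(yt^{2\gamma})^s}{s!}\Bigr)\le(1+e^{-t})p_k^2.
\]

The number of our windows that contain a $k$-hole thus has mean $Np_k=\Theta(\mu_k)$ and variance at most $2Np_k+e^{-t}(Np_k)^2$. The claim follows from Chebyshev's inequality.
\end{proof}

The error term in \eqref{eq:mu} is much too large to separate $k$ from $k+1$. We compare these two values directly.

\begin{claim}\label{cl:ratio}
$p_{k+1}\le\delta p_k$, where $\delta:=Ct^{-1/(d-1)}$.
\end{claim}

\begin{proof}
Let $\eta$ be the Poisson process in a cubical window, and let $E$ be the event that it has a $k$-hole. Divide the window into $b^d$ equal cubical cells. The boundary of a convex set meets at most $Cb^{d-1}$ cells. We take $b=\lfloor ct^{1/(d-1)}\rfloor$ so that this number is at most $t/4$.

If $\eta$ has a $(k+1)$-hole, then at least $t/4$ of its vertices share a cell with another vertex. Deleting any one of them leaves a $k$-hole. By Mecke's formula $\EE\sum_{x\in\eta}F(x,\eta\setminus\{x\})=\int\EE F(x,\eta)\,dx$, we get
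\[
\frac t4\,p_{k+1}\le\EE\bigl(\mathbf 1_E\cdot\text{volume of the occupied cells}\bigr)\le\frac{Mt}{b^d}\,\EE(\mathbf 1_E\,\#\eta).
\]
It remains to show that $\EE(\mathbf 1_E\,\#\eta)\le Ctp_k$. Let $Y$ be the number of $k$-subsets of $\eta$ in convex position, and let $z=(C_2+2M)t$. Applying Mecke's formula $k$ times,
\begin{align*}
\EE(\mathbf 1_E\,\#\eta)&\le(k+z)p_k+\EE\bigl(Y(\#\eta-k-z)_+\bigr)\\
&=(k+z)p_k+\EE(Y)\,\EE(\#\eta-z)_+.
\end{align*}
Here $\EE(Y)\le e^{C_2t}p_k$ by \eqref{eq:compare}, and $\EE(\#\eta-z)_+\le\EE e^{\#\eta-z}=e^{(e-1)Mt-z}\le e^{-C_2t}$.
\end{proof}

We can now finish the proof. By \eqref{eq:mu}, $\mu_{\lceil t/2\rceil}=n^{d/2+o(1)}$ and $\mu_{\lfloor2t\rfloor}=n^{-d+o(1)}$. Let $k_0$ be the largest $k\le2t$ with $\mu_k\ge\delta^{-1/2}$. It depends only on $d$ and $n$. By \eqref{eq:mu} we have $\gamma k_0\log t=d\log n+O(t)$, which is the asserted formula for $k_0$.

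By Claim~\ref{cl:ratio}, $\mu_{k_0-i}\ge\delta^{-i-1/2}$ and $\mu_{k_0+2+i}\le\delta^{i+1/2}$ for $i\ge0$, as long as the indices stay in $[t/2,2t]$. Using Claims~\ref{cl:upper} and~\ref{cl:lower} in this range, and monotonicity in $k$ outside it, we obtain
\begin{multline*}
\sum_{k\le k_0}\PP(\Hol(R_n)<k)+\sum_{k\ge k_0+2}\PP(\Hol(R_n)\ge k)\\
\le C\bigl(\delta^{1/2}+te^{-t}+t/\mu_{\lceil t/2\rceil}+n\mu_{\lfloor2t\rfloor}\bigr)=o(1).
\end{multline*}
The left side is the expected distance from $\Hol(R_n)$ to $\{k_0,k_0+1\}$. Both statements of the theorem follow.\hfill$\Box$

\section{Counting holes in the plane}

From now on $d=2$ and $|R|=1$. Call a convex $k$-gon \emph{typical} if its area lies in $[k/(2n),2k/n]$ and it is an affine image of a polygon with perimeter at most $3k$, area in $[k^2/100,k^2]$, edge lengths in $[1/k,\log^2k]$, and exterior angles in $[k^{-3},(\log^2k)/k]$. This section is devoted to the following estimate.

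\begin{proposition}\label{pro:count}
If $k\to\infty$ and $k=o(n)$, then the expected number of $k$-holes of $R_n$ and the expected number of typical $k$-holes are both $(1+o(1))\lambda_k$.
\end{proposition}

Identify the plane with $\CC$, and let $\sigma$ be the uniform probability measure on the circle. For a probability measure $m$ on the circle, put
\[
m_q=\int e^{iq\theta}\,dm(\theta),\qquad D=D(m)=\sum_{q\ge3}\frac{2|m_q|^2}{q^2-1}.
\]
Since $\sum_{q\ge3}2/(q^2-1)=5/6$, the function $D$ is weakly continuous and $D\le5/6$. Let $\MM$ be the compact set of those $m$ with $m_1=m_2=0$. By Minkowski's existence theorem \cite{schneider}, each $m\in\MM$ is the surface area measure of a convex body $Q_m$ of perimeter $1$. Its support function $h$ satisfies $h+h''=m$. Hence, for a suitable choice of origin,
\begin{equation}\label{eq:hurwitz}
2\pi h(\theta)=1-\sum_{q\ge3}\frac{2\operatorname{Re}(\overline{m_q}e^{iq\theta})}{q^2-1},\qquad|Q_m|=\frac12\int h\,dm=\frac{1-D}{4\pi}.
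\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:round}
|2\pi h-1|\le\sqrt{5D/6}\le5/6.
\end{equation}

For $v=(v_1,\dots,v_k)$ with $v_j=\ell_je^{i\theta_j}$ and $\ell_j>0$, let
\[
L=\sum_j\ell_j,\qquad S_q=\sum_j\ell_je^{iq\theta_j},\qquad S=(S_1,S_2)\in\RR^4,
\]
and let $m$ be the measure with mass $\ell_j/L$ at $\theta_j$. If $S_1=0$ and the $v_j$ are not all parallel, then the $v_j$, sorted by argument, are the edges of a convex polygon $P(v)$. If $S=0$, then $P(v)$ is congruent to $LQ_m$.

We write $\delta(S)\,dv$ for the limit of Lebesgue measure on $\{|S|<\varepsilon\}$ divided by the volume of the $\varepsilon$-ball, and similarly for other constraints. Thus it is surface measure on $\{S=0\}$ divided by the normal Jacobian. Let $G=SL_2(\RR)$ be the group of maps $z\mapsto\alpha z+\beta\bar z$ with $|\alpha|^2-|\beta|^2=1$. It is unimodular, with Haar measure $dg=\sigma(d\arg\alpha)\,d^2\beta$.

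\begin{claim}\label{cl:gauge}
Let $J=(9L^2-|S_4|^2)/4$. For every measurable $F\ge0$,
\[
\int F(v)\,\delta(S_1)\,dv=\int\Bigl(\int_GF(gv)\,dg\Bigr)J(v)\,\delta(S)\,dv.
\]
\end{claim}

\begin{proof}
Suppose that the $v_j$ are not all parallel. Then $L(gv)\to\infty$ as $g\to\infty$, so $L$ attains a minimum on the orbit of $v$. Let $g_s$ stretch by $e^s$ in a direction $\psi$ and by $e^{-s}$ in the perpendicular direction. The function $s\mapsto L(g_sv)$ is strictly convex, and its derivative at $0$ is $\operatorname{Re}(e^{-2i\psi}S_2)$. Every element of $G$ is such a stretch followed by a rotation. So the orbit contains a point with $S_2=0$, and this point is unique up to rotation.

At such a point, differentiating $S_2=\sum v_j^2/|v_j|$ gives, for $\alpha>0$,
\[
S_2(gv)=\tfrac32L\beta-\tfrac12S_4\bar\beta+O(|\beta|^2).
\]
The Jacobian in $\beta$ is $J>0$. In particular $S$ is a submersion along $\{S=0\}$. By invariance of $dg$, we have $\int_GJ(gv)\,\delta(S_2(gv))\,dg=1$ at every point $v$ of the orbit. Insert this identity in the left side of the claim, exchange the integrals, and substitute $g^{-1}v$ for $v$. Since $\delta(S_1)\,dv$ is $G$-invariant and $dg$ is invariant under inversion, we get the right side.
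\end{proof}

The uniqueness argument applies to any convex body, with sums replaced by integrals. Hence, if $m\in\MM$ and $Q_m$ is an ellipse, then $Q_m$ is a disk and $D(m)=0$.

For a convex body $P$, let $I(P):=\int_G|\{x:gP+x\subseteq R\}|\,dg$. This is the only quantity in the computation that involves the shape of $R$.

\begin{claim}\label{cl:place}
If $P$ is similar to $Q_m$ with $m\in\MM$, then $|P|\,I(P)\le C$. Moreover, $|P|\,I(P)\to\pi/16$ as $|P|\to0$ and $D(m)\to0$.
\end{claim}

\begin{proof}
The function $I$ decreases under inclusion. By \eqref{eq:round} it therefore suffices to treat a disk $P$, of radius $\varepsilon$, centered at the origin. Then $gP$ is an ellipse with semiaxes $\varepsilon(\sqrt{1+|\beta|^2}\pm|\beta|)$, whose major axis has a uniformly distributed direction $\psi$. In terms of $\zeta=4\varepsilon|\beta|e^{i\psi}$, the measure $dg$ becomes $d^2\zeta/(16\varepsilon^2)$. The ellipse contains the segment $[-\zeta/2,\zeta/2]$, and tends to it as $\varepsilon\to0$ with $\zeta$ fixed. Thus $16\varepsilon^2I(P)$ is at most $\int|R\cap(R+\zeta)|\,d^2\zeta=1$, and it tends to $1$ by dominated convergence.
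\end{proof}

Next we turn $\delta(S)\,dv$ into a probability measure. Under $\PP_*$, let the $v_j$ be independent with density $e^{-|z|}/(2\pi)$. So $\theta_j$ is uniform and $\ell_j$ has density $\ell e^{-\ell}$. Put
\[
f_k=\int\delta(S)\,d\PP_*,\qquad d\PP_0=\delta(S)\,d\PP_*/f_k.
\]
For a continuous function $\varphi$ on the circle with $\operatorname{Re}\varphi<1$, write
\[
\langle\varphi\rangle=\sum_j\ell_j\varphi(\theta_j)=L\int\varphi\,dm,\qquad\Lambda(\varphi)=\EE_*e^{\ell_1\varphi(\theta_1)}=\int\frac{d\sigma}{(1-\varphi)^2}.
\]

\begin{claim}\label{cl:local}
We have $f_k=(1+o(1))(6\pi k)^{-2}$. Moreover, as $k\to\infty$:
\begin{enumerate}
\item[(a)] The joint law under $\PP_0$ of any $\lceil k/2\rceil$ of the $v_j$ is at most $C$ times their law under $\PP_*$.
\item[(b)] For each fixed $b$ we have $\EE_0e^{\langle\varphi\rangle}\le C_b\Lambda(\varphi)^k$, uniformly over real $\varphi$ with $1/b\le1-\varphi\le b$.
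\item[(c)] Under $\PP_0$, the finite-dimensional distributions of $(k|m_q|^2)_{q\ge3}$ converge to those of independent exponential variables of mean $3/2$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\varphi$ be as in (b). Let $T$ be a real trigonometric polynomial of degree at most $N$, with $L^2(\sigma)$-norm $\|T\|$. Then
\begin{equation}\label{eq:char}
\frac{|\Lambda(\varphi+iT)|}{\Lambda(\varphi)}\le\frac1{\Lambda(\varphi)}\int\frac{d\sigma}{(1-\varphi)^2+T^2}\le(1+\|T\|^2)^{-c},
\end{equation}
where $c=c(b,N)>0$. Indeed, the middle term is at most $1-c\min(\|T\|^2,1)$. It is also at most $C\|T\|^{-c}$, because factoring $T$ into linear factors shows that $\sigma(|T|\le s\|T\|)\le Cs^{1/(2N)}$.

For $\xi\in\RR^4$ let $T_\xi=\xi\cdot(\cos\theta,\sin\theta,\cos2\theta,\sin2\theta)$, so that $\langle T_\xi\rangle=\xi\cdot S$. By \eqref{eq:char} and Fourier inversion, for large $k$ the vector $S$ has a continuous density under $e^{\langle\varphi\rangle}\PP_*$, bounded by $C_bk^{-2}\Lambda(\varphi)^k$. Condition on one vector and apply this bound to the other $k-1$. We see that the $\varepsilon$-approximations to $e^{\langle\varphi\rangle}\delta(S)\,d\PP_*$ are tight on $(\CC\setminus\{0\})^k$, and so they converge weakly. Therefore
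\begin{equation}\label{eq:inversion}
f_k\,\EE_0e^{\langle\varphi+iU\rangle}=(2\pi)^{-4}\int_{\RR^4}\Lambda(\varphi+iU+iT_\xi)^k\,d\xi
\end{equation}
for every real trigonometric polynomial $U$ and all large $k$.

If $U$ has only frequencies $q\ge3$, then
\[
\Lambda\bigl(i(U+T_\xi)/\sqrt k\bigr)^k\longrightarrow\exp\bigl(-3\|U\|^2-3|\xi|^2/2\bigr),
\]
and \eqref{eq:char} provides domination. With $\varphi=U=0$, \eqref{eq:inversion} now gives $f_k\sim k^{-2}(2\pi)^{-4}(2\pi/3)^2=(6\pi k)^{-2}$. The density bound then gives (b). Applied to the remaining $\lfloor k/2\rfloor$ vectors, it gives (a).

For general $U$, the same limit shows that under $\PP_0$ the real and imaginary parts of $S_q/\sqrt k$, $q\ge3$, converge to independent centered normal variables of variance $3$. By (a), applied to each half of the vectors, $L/k\to2$ in probability. Since $m_q=S_q/L$, we obtain (c).
\end{proof}

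\begin{claim}\label{cl:laplace}
Under $\PP_0$, we have $D\to0$ in probability. The variables $(1-D)^{1-k}$ are uniformly integrable, and their mean tends to $4$.
\end{claim}

\begin{proof}
Let $U$ be real and continuous, with $\int U\,d\sigma=0$ and $\|U\|^2=1/2$. For $\varphi=\frac23s(U-s)$ we have $\Lambda(\varphi)=1-\frac23s^2+O(s^3)$. Also $\langle\varphi\rangle\ge0$ whenever $\int U\,dm\ge s\ge0$. By Claim~\ref{cl:local}(b),
\begin{equation}\label{eq:chernoff}
\PP_0\Bigl(\int U\,dm\ge s\Bigr)\le Ce^{-ks^2/2}\qquad(0\le s\le s_0),
\end{equation}
where $s_0>0$ depends only on $\max|U|$.

Apply this to $\pm\cos q\theta$ and $\pm\sin q\theta$. Since $|m_q|\le1$, we obtain $\EE_0e^{ck|m_q|^2}\le C$ uniformly in $q$. Let $D_N$ be the part of the sum $D$ with $q\le N$. The remaining coefficients $2/(q^2-1)$ add up to at most $2/N$, so Jensen's inequality gives
\begin{equation}\label{eq:tail}
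\EE_0\exp\bigl(cNk(D-D_N)/2\bigr)\le C\qquad\text{for all }N\ge3.
\end{equation}
Together with Claim~\ref{cl:local}(c), this shows that $kD$ converges in distribution to $Y=\sum_{q\ge3}3Y_q/(q^2-1)$, where the $Y_q$ are independent exponential variables of mean $1$. Hence $D\to0$, and $(1-D)^{1-k}$ converges in distribution to $e^Y$. We have
\[
\EE e^Y=\prod_{q\ge3}\frac{q^2-1}{q^2-4}=4.
\]
It remains to prove uniform integrability. We treat small and large values of $D$ separately.

Fix $N$ so large that \eqref{eq:tail} gives $\PP_0(D-D_N\ge x/10)\le Ce^{-3kx/2}$. If $D_N\ge0.9x$, then $\sum_{q=3}^N|m_q|^2\ge3.6x$. In that case $\int U\,dm\ge\sqrt{3x}$ for some $U=\operatorname{Re}\sum_{q=3}^Nz_qe^{iq\theta}$, with $z$ in a fixed finite net of the unit sphere of $\CC^{N-2}$. By \eqref{eq:chernoff} there is an $x_0>0$ such that
\[
\PP_0(D\ge x)\le Ce^{-3kx/2}\qquad(0\le x\le x_0).
\]
Decrease $x_0$ so that $(1-x)^{-1}\le e^{5x/4}$ on $[0,x_0]$. Then $(1-D)^{-k}\mathbf 1_{D\le x_0}$ is bounded in $L^{1.1}(\PP_0)$.

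Now let $m\in\MM$ satisfy $D(m)\ge x_0$. Then $Q=Q_m$ is not an ellipse. By the Blaschke--Santal\'o inequality and its equality case \cite{schneider}, there is a choice of origin in the interior of $Q$ for which the polar body satisfies $|Q||Q^\circ|<\pi^2$. Let $h>0$ be the support function for this origin, and let $\varphi=1-h/(2|Q|)$. Then $\int\varphi\,dm=0$. Since $|Q^\circ|=\pi\int h^{-2}\,d\sigma$, \eqref{eq:hurwitz} gives
\[
\Lambda(\varphi)=4|Q|^2\int h^{-2}\,d\sigma=(1-D(m))\frac{|Q||Q^\circ|}{\pi^2}<1-D(m).
\]
Add a small positive constant to $\varphi$. We then have a neighbourhood $\mathcal V$ of $m$ and a number $\tau<1$ such that $\int\varphi\,dm'>0$ and $\Lambda(\varphi)\le\tau(1-D(m'))$ for all $m'\in\mathcal V$. By Claim~\ref{cl:local}(b),
\[
\EE_0\bigl((1-D)^{-k}\mathbf 1_{\mathcal V}\bigr)\le(\tau/\Lambda(\varphi))^k\,\EE_0e^{\langle\varphi\rangle}=O(\tau^k).
\]
Finitely many such neighbourhoods cover the compact set $\MM\cap\{D\ge x_0\}$. Hence $\EE_0((1-D)^{-k}\mathbf 1_{D\ge x_0})\to0$.
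\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:count}]
Let $\Phi$ be either the constant $1$ or the indicator of being typical, and let $\Sigma$ be the expected sum of $\Phi$ over the $k$-holes of $R_n$. A convex $k$-gon has $k!$ labellings of its vertices and $k!$ labellings of its edges. Passing from the vertices to one vertex and $k-1$ edge vectors has Jacobian $1$. With $P=P(v)$, Claim~\ref{cl:gauge} gives
\begin{align*}
\Sigma&=\binom nk\int\Phi(P)(1-|P|)^{n-k}\,|\{x:P+x\subseteq R\}|\,\delta(S_1)\,dv\\
&=\binom nk\int\Phi(P)(1-|P|)^{n-k}\,I(P)\,J\,\delta(S)\,dv.
\end{align*}

The measure $\delta(S)\,dv=(2\pi)^kf_ke^L\,d\PP_0$ is homogeneous of degree $2k-4$. So it is the product of the law of $v/L$ under $\PP_0$ and the measure $(2\pi)^kf_kL^{2k-5}\,dL/(2k-5)!$. Substituting $a=|P|=L^2(1-D)/(4\pi)$, we have
\[
JL^{2k-5}\,dL=\frac{9-|m_4|^2}8\Bigl(\frac{4\pi}{1-D}\Bigr)^{k-1}a^{k-2}\,da.
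\]
Note that $I(P)=0$ for $a>1$, and that
\[
\binom nk\int_0^1a^{k-3}(1-a)^{n-k}\,da=\frac{n(n-1)}{k(k-1)(k-2)}.
\]
Now let $v$ have law $\PP_0$, let $a$ be an independent $\operatorname{Beta}(k-2,n-k+1)$ variable, and let $P$ be the dilate of $P(v)$ of area $a$. We have obtained the exact formula
\[
\Sigma=\frac{n(n-1)}{k(k-1)(k-2)}\cdot\frac{(8\pi^2)^kf_k}{4\pi(2k-5)!}\cdot\EE\bigl(\Phi(P)Z\bigr),
\]
where
\[
Z=\frac{9-|m_4|^2}8\,(1-D)^{1-k}\,a\,I(P).
\]

We have $na/k\to1$ in probability, and in particular $a\to0$. By Claims~\ref{cl:place} and~\ref{cl:laplace}, $Z$ is uniformly integrable and $\EE Z\to\frac98\cdot4\cdot\frac\pi{16}=\frac{9\pi}{32}$.

Next apply Claim~\ref{cl:local}(a) to single vectors, to pairs of vectors, and to the two halves of $v$. It shows that w.h.p.\ all $\ell_j$ lie in $[1/k,\log^2k]$, all gaps between the $\theta_j$ lie in $[k^{-3},(\log^2k)/k]$, and $k\le L\le3k$. By \eqref{eq:hurwitz}, the last condition implies $k^2/100\le|P(v)|\le k^2$. So w.h.p.\ $P$ is typical, and $\EE(\Phi(P)Z)\to9\pi/32$ for both choices of $\Phi$. Finally,
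\[
\Sigma\sim\frac{n^2}{k^3}\cdot\frac{(8\pi^2)^k}{4\pi}\cdot\frac1{36\pi^2k^2}\cdot\frac{32k^5}{(2k)!}\cdot\frac{9\pi}{32}=\lambda_k.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:plane}}

By Stirling's formula,
\begin{equation}\label{eq:stirling}
\log\lambda_k=2\log n-2k\log\frac k{\sqrt2\,\pi e}-\frac12\log k+O(1).
\end{equation}
If $k=\kappa+x$ with $x$ bounded, this gives $\lambda_k=\Theta(\kappa^{-2x-1/2})$. So the second statement of the theorem follows from the first.

For the first statement, consider any sequence $k=k(n)\ge3$. Passing to a subsequence, we may assume that $\lambda_k$ and $k\log\log n/\log n$ both converge in $[0,\infty]$. If the latter limit is not $1$, the conclusion follows from \eqref{eq:stirling} and Theorem~\ref{thm:all}. So assume that $k=(1+o(1))\log n/\log\log n$.

Let $X$ be the number of typical $k$-holes of $R_n=\{y_1,\dots,y_n\}$. We build a second set $R_n'=\{y_1',\dots,y_n'\}$ with a planted hole. Independently of $R_n$, choose the vertices $y_1',\dots,y_k'$ of a typical $k$-gon $H\subseteq R$, with density proportional to $(1-|H|)^{n-k}$. For $i>k$, let $y_i'=y_i$ if $y_i\notin H$, and otherwise choose $y_i'$ uniformly from $R\setminus H$. Call $i$ \emph{changed} if $y_i'\ne y_i$. The expected number of changed indices is at most $3k$.

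Given $H$, the points $y_{k+1}',\dots,y_n'$ are independent and uniform in $R\setminus H$. Thus $R_n'$ is distributed as $R_n$ conditioned on its first $k$ points forming a typical hole. If $X'$ is the number of typical $k$-holes of $R_n'$, then by symmetry
\begin{equation}\label{eq:bias}
j\,\PP(X=j)=\EE(X)\,\PP(X'=j)\qquad(j\ge1).
\end{equation}
The next two claims show that w.h.p.\ $X'=X+1$.

\begin{claim}\label{cl:far}
W.h.p.\ every typical $k$-hole of $R_n$ is a hole of $R_n'$, and every typical $k$-hole of $R_n'$ that shares at most two vertices with $H$ is a hole of $R_n$.
\end{claim}

\begin{proof}
Fix $x\in R$, and take at most $n$ independent points of $R$ with density at most $2$. Consider the event that some $k-3$ of them are in convex position and lie, together with $x$, in a convex set of area at most $2k/n$. By the second assertion of Proposition~\ref{pro:cover} and by \eqref{eq:convex}, its probability is at most
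\begin{equation}\label{eq:pointed}
Cn\,(C/k^2)^{k-3}=n^{-1+o(1)}.
\end{equation}

A hole that violates the claim contains $y_i$ or $y_i'$, possibly as a vertex, for some changed $i$. Fix $i$ and condition on $H$, $y_i$ and $y_i'$, which determine whether $i$ is changed. A $k$-hole of $R_n$ has at least $k-1$ vertices among the $y_j$ with $j\ne i$, and these points are independent and uniform in $R$. A $k$-hole of $R_n'$ that shares at most two vertices with $H$ has at least $k-3$ vertices among the $y_j'$ with $j>k$ and $j\ne i$, and these are independent and uniform in $R\setminus H$. In both cases \eqref{eq:pointed} applies, with $x=y_i$ and with $x=y_i'$. Summing over $i$, the claim fails with probability at most $12k\cdot n^{-1+o(1)}=o(1)$.
\end{proof}

\begin{claim}\label{cl:near}
W.h.p.\ no typical $k$-hole $H'\ne H$ of $R_n'$ shares three or more vertices with $H$.
\end{claim}

\begin{proof}
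Condition on $H$. Let $j\ge1$ be the number of vertices of $H'$ that are not vertices of $H$. They are among the independent uniform points of $R\setminus H$.

Suppose first that $j\ge k^{2/5}$. Let $\Delta$ be a triangle spanned by three common vertices. The smallest triangle spanned by the vertices of a convex polygon is spanned by three consecutive ones. Since $H$ is typical, $|\Delta|\ge k^{-7}|H|/4$, and so $|H'|\le16k^7|\Delta|$. Hence every point of $H'$ has barycentric coordinates of absolute value at most $16k^7$ with respect to $\Delta$. This confines $H'$ to a convex region of area $O(k^{15}/n)$ determined by $\Delta$.

There are at most $k^3$ choices of $\Delta$. By Proposition~\ref{pro:cover}, $H'$ lies in one of $k^{O(1)}$ parallelograms of area $O(k/n)$ determined by $H$. By \eqref{eq:convex}, the probability that one of them contains $\lceil k^{2/5}\rceil$ of the uniform points in convex position is at most
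\[
k^{O(1)}\bigl(Ck^{-1/5}\bigr)^{k^{2/5}}=o(1).
\]

Now suppose that $j<k^{2/5}$. We use the affine coordinates in which $H$ has the edge lengths and angles prescribed in the definition of a typical polygon. Let $F$ be the polygon spanned by the $k-j$ common vertices. Its edges have length at most $(j+1)\log^2k$, and its exterior angles are at most $(j+1)(\log^2k)/k$.

Let $x$ be a vertex of $H'$ that is not a vertex of $H$. Since $x$ and the vertices of $F$ are in convex position, $x$ lies in the triangle bounded by some edge of $F$ and the extensions of the two adjacent edges. So the distance from $x$ to $H$ is at most $(j+1)^2(\log^4k)/k\le k^{-1/6}$. The points outside $H$ within this distance form a set of area $O(k^{5/6})$, which is $O(k^{-7/6})$ times the area of $H$. In the original coordinates this set has area $O(k^{-1/6}/n)$. So w.h.p.\ it contains none of the uniform points.
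\end{proof}

By Claims~\ref{cl:far} and~\ref{cl:near}, w.h.p.\ $X'=X+1$. Thus \eqref{eq:bias} gives, for each $j\ge0$,
\[
(j+1)\,\PP(X=j+1)=\EE(X)\bigl(\PP(X=j)+o(1)\bigr),
\]
and $\EE(X)=(1+o(1))\lambda_k$ by Proposition~\ref{pro:count}.

If $\lambda_k\to\infty$, then the case $j=0$ gives $\PP(X=0)\le1/\EE(X)+o(1)=o(1)$, and so w.h.p.\ $\Hol(R_n)\ge k$.

If $\lambda_k\to\lambda<\infty$, then $X$ is tight, and every subsequential limit law $(\pi_j)$ satisfies $(j+1)\pi_{j+1}=\lambda\pi_j$. So $X$ converges to the Poisson distribution with mean $\lambda$. By Proposition~\ref{pro:count}, the expected number of $k$-holes that are not typical tends to $0$. Therefore $\PP(\Hol(R_n)<k)\to e^{-\lambda}$.\hfill$\Box$

\section{Concluding remarks}

The two values in Theorem~\ref{thm:all} cannot in general be reduced to one. In the plane, for each large $k$ choose $n$ so that $\lambda_k(n)\to1$. By Theorem~\ref{thm:plane}, the largest hole then has size $k-1$ or $k$, with probabilities tending to $1/e$ and $1-1/e$.

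Balko, Scheucher and Valtr \cite{bsv2} showed that, for fixed $k$, the expected number of $k$-holes in the plane is $(c_k+o(1))n^2$, with $c_k$ independent of $R$. They computed $c_4=10-2\pi^2/3$ and asked about larger $k$. Taking $n$ sufficiently large in terms of $k$ in Proposition~\ref{pro:count} gives
\[
c_k=(1+o(1))\,\frac{(8\pi^2)^k}{16\pi^2\,(2k)!}\qquad(k\to\infty).
\]

For $d\ge3$ our $k_0$ is defined through the window probabilities $p_k$. We have no closed formula for it beyond the estimate in Theorem~\ref{thm:all}, and we have not determined the probabilities of the two values.

\end{document}
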